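\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\OO}{\mathcal{O}}

\title[Surfaces of signature two and four]{A surface with $\chi=3$ and $K^2=26$, and the geography of surfaces of signature two and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Chern numbers of minimal complex surfaces of general type of signature $2$ or $4$: every pair allowed by the Bogomolov--Miyaoka--Yau inequality occurs. In particular, surfaces with $8\chi<K^2<9\chi$ exist for every $\chi\geq 3$. The smallest example has $\chi=3$ and $K^2=26$, and for every $\chi\geq 4$ there are examples which are not rigid. The new surfaces are double coverings of isotrivial elliptic surfaces, and have maximal Albanese dimension.
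\end{abstract}

\maketitle

\section{Introduction}

The signature of a minimal complex surface of general type $S$ is $\tau=K^2-8\chi$. The Bogomolov--Miyaoka--Yau inequality says that $\tau\leq\chi$, and equality holds exactly for the quotients of the ball. Surfaces of positive signature are hard to construct, and the difficulty is greatest when the invariants are small.

The quotients of products of curves, which are the main source of surfaces with small $\chi$, illustrate the problem. Penegini's classification \cite{Pen} of the isotrivially fibred surfaces with $p_g=q=2$ yields $K^2=4,5,6,8$, and he asks about the missing values $7$ and $9$. The first has since been realized, see \cite{Rito}. The second is the only value of positive signature for $\chi=1$, and it forces the surface to be a ball quotient. This leads to the question studied here: how small can a surface of positive signature be, if it is not a ball quotient?

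Much of what is known about the region $8\chi<K^2<9\chi$ is asymptotic. Persson's constructions \cite{Per} stop at the line $K^2=8\chi$. Sommese \cite{Som} realized all rational slopes, Chen \cite{Chen} realized a large part of the region for $\chi$ sufficiently large, and Roulleau and Urz\'ua \cite{RU} proved that the slopes of simply connected surfaces are dense in it. Examples with small invariants include the double Kodaira fibrations of signature $4$ of Lee, L\"onne and Rollenske \cite{LLR}, and a surface with $\chi=7$, $K^2=57$ and finite fundamental group found by Baykur \cite[Remark 5.3]{Bay}.

Our main result settles the geography problem on two lines of the region, with no exceptional values.

\begin{theo}\label{main}
Let $\tau\in\{2,4\}$. A minimal surface of general type with holomorphic Euler characteristic $\chi$ and
\[
K^2=8\chi+\tau
\]
exists if and only if $\chi\geq\tau$. If $\chi>\tau$, it can be chosen with ample canonical class and of maximal Albanese dimension. If $\tau=2$ and $\chi\geq4$, it can moreover be chosen non-rigid.
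\end{theo}

\begin{cor}\label{smallest}
For every $\chi\geq 3$ there is a minimal surface of general type with $8\chi<K^2<9\chi$.
\end{cor}

The only pair of integers with $\chi\leq2$ and $8\chi<K^2<9\chi$ is $(\chi,K^2)=(2,17)$. Hence Corollary \ref{smallest} is optimal, except possibly for this pair. We know of no earlier example with $\chi=3$ or $4$.

The case $\chi=\tau$ of Theorem \ref{main} is known, thanks to the surface of Cartwright and Steger \cite{CS}. The other cases come from the following more general statement.

\begin{theo}\label{general}
Let $n\geq3$ and $s,t\geq1$ be integers. Assume that one of the following holds, and define $\chi$ and $m$ accordingly:
\begin{enumerate}
\item[(a)] $n$ is even and $t\geq s$; put $\chi=s+\frac{nt}{2}$ and $m=2t-2s$;
\item[(b)] $n$ is odd and $2t\geq s$; put $\chi=s+nt$ and $m=2t-s$.
\end{enumerate}
Then there is a surface $S$ of maximal Albanese dimension, with $K_S$ ample, such that
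\[
\chi(\OO_S)=\chi,\qquad K_S^2=8\chi+2s .
\]
It contains no rational curve, and it contains $2s$ disjoint elliptic curves of self-intersection $-1$. For a general choice of the data in the construction, the moduli space of surfaces of general type has dimension at least $m$ at $S$.
\end{theo}

Some of the smallest cases are listed in Table 1.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$\chi$ & $K^2$ & $e$ & $\tau$ & Type & $n$ & $s$ & $t$ & $m$\\ \hline
$3$ & $26$ & $10$ & $2$ & (a) & $4$ & $1$ & $1$ & $0$\\ \hline
$4$ & $34$ & $14$ & $2$ & (b) & $3$ & $1$ & $1$ & $1$\\ \hline
$5$ & $42$ & $18$ & $2$ & (a) & $4$ & $1$ & $2$ & $2$\\ \hline
$5$ & $44$ & $16$ & $4$ & (b) & $3$ & $2$ & $1$ & $0$\\ \hline
$6$ & $50$ & $22$ & $2$ & (b) & $5$ & $1$ & $1$ & $1$\\ \hline
$6$ & $52$ & $20$ & $4$ & (a) & $4$ & $2$ & $2$ & $0$\\ \hline
$7$ & $58$ & $26$ & $2$ & (a) & $4$ & $1$ & $3$ & $4$\\ \hline
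$7$ & $60$ & $24$ & $4$ & (b) & $5$ & $2$ & $1$ & $0$\\ \hline
$9$ & $78$ & $30$ & $6$ & (b) & $3$ & $3$ & $2$ & $1$\\ \hline
$10$ & $88$ & $32$ & $8$ & (b) & $3$ & $4$ & $2$ & $0$\\ \hline
\end{tabular}

\smallskip
Table 1.
\end{center}

We do not decide whether $(2,17)$ occurs; Remark \ref{limit} shows that our method cannot produce it. The surfaces of Theorem \ref{general} all have even signature, and we prove nothing new about the classification of surfaces with $p_g=q=2$.

The construction starts from three elliptic curves on an abelian surface which meet at a single point. We pull them back by a covering ramified along elliptic curves in a fourth direction, so that the triple point becomes a collection of infinitely near triple points. We then take the double covering branched on the resulting curve.

The ingredients are classical. Coverings of abelian surfaces branched on elliptic curves were introduced by Hirzebruch \cite{Hir}, and for $n=3$ our four directions form his configuration; see \cite{DG,SU} for later developments. Infinitely near triple points were used in geography by Persson \cite{Per} and Chen \cite{Chen}, and base change by Sommese \cite{Som}.

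To keep the invariants small, one has to make the branch curve divisible by $2$ on a covering of very low degree. In case (a), which contains the surface with $\chi=3$, we achieve this on a free quotient of a product of two curves. There the obstruction to divisibility is a cup product on an orbifold surface group, and it vanishes because a certain homomorphism lifts to the dihedral group of order $8$.

The second section contains this lifting lemma. In the third section we construct the isotrivial elliptic surfaces and prove the divisibility. In the fourth we calculate the invariants of the double coverings. In the fifth we count moduli and complete the proofs.

\bigskip

\textbf{Notation and conventions.}
We work over $\CC$. Surfaces are projective and connected, and smooth unless otherwise stated. We write $K_S$ for a canonical divisor, $\chi=\chi(\OO_S)$, and $e(S)=12\chi-K_S^2$ for the topological Euler number. Numerical equivalence is denoted by $\equiv$. A divisor $B$ is \emph{even} if $\OO(B)$ is the square of a line bundle. A surface has \emph{maximal Albanese dimension} if it has a morphism to an abelian variety which is generically finite onto its image.

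We denote by $\FF$ the field with two elements, and by $D_4$ the dihedral group of order $8$. We identify a class in $H^1(Y,\FF)$ with a homomorphism $\pi_1(Y)\to\FF$, and with the corresponding \'etale double covering of $Y$.

\section{Group theoretical preliminaries}

We use orbifold surface groups as in \cite[\S2]{Pen}. Only one signature is needed.

\begin{defin}
For $t\geq1$ we set
\[
\Gamma(1\mid 2^{2t}):=\langle \alpha,\beta,\gamma_1,\dots,\gamma_{2t}\mid
\gamma_1^2=\dots=\gamma_{2t}^2=[\alpha,\beta]\gamma_1\cdots\gamma_{2t}=1\rangle .
\]
\end{defin}

Let $C\to E'$ be a double covering of an elliptic curve, branched at $2t$ points, with involution $\sigma$. The lifts of $1$ and $\sigma$ to the universal covering of $C$ form a group isomorphic to $\Gamma=\Gamma(1\mid 2^{2t})$. There is an exact sequence
\begin{equation}\label{orb}
1\longrightarrow\pi_1(C)\longrightarrow\Gamma\stackrel{u}{\longrightarrow}\FF\longrightarrow 0
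\end{equation}
with $u(\gamma_i)=1$ for all $i$. The quotient of $\Gamma$ by the normal closure of the $\gamma_i$ is $\pi_1(E')$.

\begin{lem}\label{cup}
Let $u,v\colon\Gamma\to\FF$ be homomorphisms such that $u(\gamma_i)=1$ and $v(\gamma_i)=0$ for all $i$. Then $u\cup v=0$ in $H^2(\Gamma,\FF)$.
\end{lem}

\begin{proof}
Write $D_4$ as the set $\FF^3$ with the product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
Put
\[
\tilde\alpha=(u(\alpha),v(\alpha),0),\qquad \tilde\beta=(u(\beta),v(\beta),0),\qquad y=(1,0,0),\qquad \kappa=[\tilde\alpha,\tilde\beta].
\]
The element $\kappa$ has the form $(0,0,*)$, so it is central, and $\kappa^2=y^2=1$. Consider the assignment
\[
\alpha\mapsto\tilde\alpha,\qquad \beta\mapsto\tilde\beta,\qquad \gamma_1\mapsto\kappa y,\qquad \gamma_i\mapsto y\quad(i\geq2).
\]
The images of the $\gamma_i$ are involutions, and the long relator is sent to $\kappa^2y^{2t}=1$. We thus obtain a homomorphism $\Gamma\to D_4$ of the form $(u,v,w)$. Its third component satisfies
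\[
w(gh)=w(g)+w(h)+u(g)v(h).
\]
Hence the cocycle $(g,h)\mapsto u(g)v(h)$, which represents $u\cup v$, is the coboundary of $w$.
\end{proof}

\section{Isotrivial elliptic surfaces}

Fix an integer $n\geq3$ and write $n=2b+2-a$, with $a\in\{0,1\}$ and $b\geq1$. Let $\theta\in\CC$ be a root of
\[
\theta^2-a\theta+b=0.
\]
It is not real, so $E:=\CC/\ZZ[\theta]$ is an elliptic curve on which $\theta$ acts. On the abelian surface $A:=E\times E$, with coordinates $(x,z)$, consider the elliptic curves
\[
T_1=\{x=0\},\qquad T_2=\{z=\theta x\},\qquad T_3=\{z=(\theta-1)x\},\qquad F=\{z=0\}.
\]
Put $T:=T_1+T_2+T_3$. By a \emph{fibre} of $A$ we mean a curve $\{z=\text{const}\}$.

Any two of the $T_i$ meet only at the origin, and transversally. Each $T_i$ is transversal to all the fibres. We have
\begin{equation}\label{numbers}
T^2=6,\qquad T\cdot F=1+|\theta|^2+|\theta-1|^2=1+b+(b-a+1)=n .
\end{equation}

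Choose a basis of $H^1(E,\FF)$. Let $\xi_1,\xi_2$ be its pull-back to $A$ by $x$, and $\zeta_1,\zeta_2$ its pull-back by $z$. The ring $H^*(A,\FF)$ is the exterior algebra on these four classes.

\begin{lem}\label{class}
In $H^2(A,\FF)$ we have $[T]=\xi_1\zeta_2+\xi_2\zeta_1+n\,\xi_1\xi_2$.
\end{lem}

\begin{proof}
The curves $T_1,T_2,T_3$ are the pull-backs of $0\in E$ by the homomorphisms $x$, $z-\theta x$ and $(z-\theta x)+x$. Setting $\eta_i=\zeta_i+\theta^*\xi_i$, we get
\[
[T]=\xi_1\xi_2+\eta_1\eta_2+(\eta_1+\xi_1)(\eta_2+\xi_2)=\xi_1\eta_2+\xi_2\eta_1 .
\]
This equals $\xi_1\zeta_2+\xi_2\zeta_1+c\,\xi_1\xi_2$ for some $c\in\FF$. Restricting to $F$ and using \eqref{numbers}, we find that $c$ is the class of $n$.
\end{proof}

\begin{defin}\label{adapted}
A finite surjective morphism $\psi\colon Z\to A$ from a smooth surface is called \emph{adapted} if the following hold.
\begin{enumerate}
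\item Near every point where it is not \'etale, $\psi$ has the form $(x,y)\mapsto(x,\,z_0+y^2)$ in suitable local coordinates $(x,y)$ on $Z$.
\item The morphism $\psi$ is ramified at every point over the origin.
\item The divisor $\psi^*T$ is even.
\end{enumerate}
By (1), the ramification divisor $R$ is smooth, and each of its components is an \'etale covering of a fibre. The \emph{type} of $\psi$ is the pair $(d,\rho)$, where $d=\deg\psi$ and $\psi_*R\equiv\rho F$.
\end{defin}

\begin{rem}\label{even}
A divisor $B$ on $Z$ is even as soon as its class in $H^2(Z,\FF)$ vanishes. Indeed, in this case $c_1(B)=2\lambda$ for some $\lambda\in H^2(Z,\ZZ)$. The class $\lambda$ is of type $(1,1)$, so it is the Chern class of a line bundle. One concludes because $\mathrm{Pic}^0(Z)$ is divisible.
\end{rem}

\begin{prop}\label{typeA}
If $n$ is even and $t\geq s\geq1$, there is an adapted covering of type $(4s,2t)$.
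\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{The surface $Z$.}
Choose an isogeny $\varphi\colon E'\to E$ of degree $2s$ which factors through the double covering defined by $\zeta_1$. Then $\varphi^*\zeta_1=0$. Choose a set $\Delta\subset E'$ of $2t$ points containing $\ker\varphi$. Let $C\to E'$ be a double covering branched on $\Delta$, with involution $\sigma$.

Let $\widetilde E\to E$ be the \'etale double covering defined by $\xi_1$. Its involution $\iota$ is a translation. The group $G=\langle(\iota,\sigma)\rangle$ has order $2$ and acts freely on $\widetilde E\times C$. We define
\[
\psi\colon Z:=(\widetilde E\times C)/G\longrightarrow E\times E'\xrightarrow{\ 1\times\varphi\ }A .
\]

This morphism is finite of degree $4s$. Since $\widetilde E\times C\to Z$ is \'etale, condition (1) of Definition \ref{adapted} holds. Condition (2) holds because $\ker\varphi\subset\Delta$. The ramification divisor consists of $2t$ curves isomorphic to $\widetilde E/\iota=E$, each mapped isomorphically onto a fibre. Hence $\rho=2t$.

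\textbf{Step 2.} \emph{The divisor $\psi^*T$ is even.}
Since $n$ is even and $\psi^*\zeta_1=0$, Lemma \ref{class} gives
\[
[\psi^*T]=\psi^*\xi_1\cup\psi^*\zeta_2\quad\text{in } H^2(Z,\FF).
\]
The group $\pi_1(Z)$ consists of the lifts of the elements of $G$ to the product of the universal coverings of $\widetilde E$ and $C$. Its action on the second factor defines a homomorphism
\[
p\colon\pi_1(Z)\longrightarrow\Gamma=\Gamma(1\mid2^{2t}).
\]

The pull-back of $\widetilde E\to E$ by the first projection $Z\to E$ is the covering $\widetilde E\times C\to Z$. Therefore $\psi^*\xi_1=u\circ p$, with $u$ as in \eqref{orb}. The second projection $Z\to E'$ induces on fundamental groups the composition of $p$ with $\Gamma\to\pi_1(E')$. Therefore $\psi^*\zeta_2=v\circ p$, where $v\colon\Gamma\to\FF$ vanishes on all the $\gamma_i$.

It follows that $[\psi^*T]$ is the image of $u\cup v$ under
\[
H^2(\Gamma,\FF)\longrightarrow H^2(\pi_1(Z),\FF)\longrightarrow H^2(Z,\FF).
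\]
By Lemma \ref{cup} it is zero, and Remark \ref{even} applies.
\end{proof}

\begin{prop}\label{typeB}
If $n$ is odd and $2t\geq s\geq1$, there is an adapted covering of type $(4s,4t)$.
\end{prop}

\begin{proof}
Choose an isogeny $\varphi\colon E'\to E$ of degree $s$, a set $\Delta\subset E'$ of $2t$ points containing $\ker\varphi$, and a double covering $C\to E'$ branched on $\Delta$. The composition $h\colon C\to E$ has degree $2s$.

Let $Z\to E\times C$ be the \'etale double covering defined by the non-zero class $\xi_1+h^*\zeta_1$, and let $\psi$ be its composition with $1\times h$. Then $\psi$ is finite of degree $4s$ and satisfies (1) and (2). Its ramification divisor is the preimage of the $2t$ curves $E\times\{c\}$, with $c$ a ramification point of $h$. Hence $\rho=4t$.

Since $n$ is odd, Lemma \ref{class} can be rewritten as
\[
[T]=(\xi_1+\zeta_1)(\xi_2+\zeta_2)+\zeta_1\zeta_2 .
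\]
The first summand pulls back to zero by the definition of $Z$. The second is the class of a point of the second factor, and it pulls back to zero because $h$ has even degree. By Remark \ref{even}, $\psi^*T$ is even.
\end{proof}

\section{Double coverings}

We recall the formulas for the canonical resolution of a double covering, see \cite[III.7 and V.22]{BHPV}. Let $X\to Z$ be the double covering of a smooth surface defined by a line bundle $L$ and a non-zero reduced divisor $B\in|2L|$. One blows up a singular point of the branch curve, and adds the exceptional curve to the strict transform exactly when the multiplicity is odd. One repeats this until the branch curve is smooth. Let $\mu_i$ be the successive multiplicities and $k_i=\lfloor \mu_i/2\rfloor$. The resulting smooth double covering $\widehat X$ has
\begin{equation}\label{canres}
\begin{split}
\chi(\OO_{\widehat X})&=2\chi(\OO_Z)+\tfrac12L\cdot(L+K_Z)-\tfrac12\sum k_i(k_i-1),\\
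K^2_{\widehat X}&=2(K_Z+L)^2-2\sum(k_i-1)^2 .
\end{split}
\end{equation}

\begin{theo}\label{invariants}
Let $\psi\colon Z\to A$ be an adapted covering of type $(d,\rho)$. Let $X\to Z$ be a double covering branched on $B=\psi^*T$, and $S\to X$ the minimal resolution of singularities. Then
\[
\chi(\OO_S)=\frac{d+n\rho}{4},\qquad K_S^2=8\chi(\OO_S)+\frac d2 .
\]
The morphism $S\to A$ contracts exactly $d/2$ curves. They are disjoint smooth elliptic curves of self-intersection $-1$. The surface $S$ has maximal Albanese dimension, it contains no rational curve, and $K_S$ is ample.
\end{theo}

\begin{proof}
\textbf{Step 1.} \emph{The invariants of $Z$ and $B$.}
We have $K_Z=R$, and $R$ is a disjoint union of smooth elliptic curves $R_j$. Adjunction gives $0=(K_Z+R_j)\cdot R_j=2R_j^2$, so $K_Z^2=0$. Since the ramification is simple, $e(Z)=d\,e(A)-e(R)=0$. By Noether's formula $\chi(\OO_Z)=0$. The projection formula and \eqref{numbers} give
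\[
B^2=6d,\qquad K_Z\cdot B=\psi_*R\cdot T=n\rho .
\]

\textbf{Step 2.} \emph{The singularities of $B$.}
Away from the origin, $T$ is locally a graph $x=\lambda z+\lambda'$. Its pull-back is smooth at the points where $\psi$ is \'etale. At a point of $R$ it has equation $x=\lambda(z_0+y^2)+\lambda'$, so it is smooth there too.

By conditions (1) and (2) of Definition \ref{adapted}, there are exactly $d/2$ points over the origin. At each of them $B$ has equation
\begin{equation}\label{local}
x\,(y^2-\theta x)\,\bigl(y^2-(\theta-1)x\bigr)=0 .
\end{equation}
Thus $B$ is reduced. Its singularities are $d/2$ infinitely near triple points, each consisting of three smooth branches with pairwise contact of order two.

\textbf{Step 3.} \emph{The resolution.}
Blow up one of these points, with exceptional curve $G_1$. The multiplicity is $3$, so $G_1$ belongs to the new branch curve. The three branches meet $G_1$ transversally at one point, with distinct tangents. The new branch curve therefore has an ordinary quadruple point there. Blowing it up, with exceptional curve $G_2$, makes the branch curve smooth over the point in question. So each singular point of $B$ contributes the values $k=1$ and $k=2$ to \eqref{canres}.

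The strict transform of $G_1$ is a $(-2)$-curve in the branch locus, so its reduced preimage in $\widehat X$ is a rational $(-1)$-curve. The curve $G_2$ meets the branch locus transversally in four points, so its preimage is a smooth elliptic curve of self-intersection $-2$. The two preimages meet transversally at one point.

Contracting the $d/2$ rational curves we obtain $S$. Its exceptional curves over $X$ are $d/2$ disjoint smooth elliptic curves of self-intersection $-1$. Since $X\to A$ is finite, they are the only curves contracted by $S\to A$.

\textbf{Step 4.} \emph{The invariants of $S$.}
By \eqref{canres}, with $L\equiv B/2$, we have
\[
\chi(\OO_S)=\frac{B^2}{8}+\frac{K_Z\cdot B}{4}-\frac d2=\frac{d+n\rho}{4}.
\]
Each of the $d/2$ contractions increases $K^2$ by one, so
\[
K_S^2=2K_Z\cdot B+\frac{B^2}{2}-d+\frac d2=2n\rho+\frac{5d}{2}=8\chi(\OO_S)+\frac d2 .
\]

\textbf{Step 5.} \emph{Ampleness.}
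The morphism $S\to A$ is generically finite, so $S$ has maximal Albanese dimension and $p_g(S)>0$. A rational curve on $S$ would be contracted by this morphism, which Step 3 excludes. Hence $S$ is minimal. As $K_S^2>0$, it is of general type. As it contains no rational $(-2)$-curve, $K_S$ is ample.
\end{proof}

\begin{rem}
The Euler number gives an independent check. The normalization of $B$ covers the three elliptic curves $T_i$, with $R\cdot B=n\rho$ simple ramification points in all. Three of its points are identified at each of the $d/2$ singular points, so $e(B)=-n\rho-d$. Hence $e(X)=n\rho+d$ and $e(S)=n\rho+d/2$, in agreement with Noether's formula.
\end{rem}

\begin{rem}
The smallest example is the following. Take $n=4$, so that $\theta=i$ and $E=\CC/\ZZ[i]$, and take $s=t=1$ in Proposition \ref{typeA}. Then $C$ has genus $2$, and $Z$ is an elliptic surface with two double fibres over an elliptic curve. The branch curve has $B^2=24$ and $K_Z\cdot B=8$, with one infinitely near triple point on each double fibre. Thus $\chi(\OO_S)=3+2-2=3$ and $K_S^2=16+12-2=26$.
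\end{rem}

\begin{rem}\label{limit}
No adapted covering gives $\chi(\OO_S)\leq2$. The degree $d$ is even. Suppose $d=2$. Then $K_Z=\psi^*M$ with $2M\equiv\rho F$, and $\rho$ is even because $F\cdot T_1=1$. Since $F$ lies in the branch locus, $\psi^*F$ is twice a divisor. So $K_Z$ is numerically divisible by $2$, and every divisor on $Z$ has even self-intersection. This contradicts $L^2=B^2/4=3$. Hence $d\geq4$. Condition (2) gives $\rho\geq d/2$, so $4\chi(\OO_S)=d+n\rho\geq10$.
\end{rem}

\section{Moduli spaces}

In Propositions \ref{typeA} and \ref{typeB} the points of $\Delta\setminus\ker\varphi$ are arbitrary. Their number is the integer $m$ of Theorem \ref{general}. We show that they are effective parameters in Gieseker's moduli space \cite{Gie}.

\begin{prop}\label{moduli}
Let $S$ be obtained by Theorem \ref{invariants} from the covering of Proposition \ref{typeA} or \ref{typeB}. Assume that the $m$ points of $\Delta\setminus\ker\varphi$ have distinct images in $E$. Then the moduli space of surfaces of general type has dimension at least $m$ at $S$.
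\end{prop}

\begin{proof}
Let these points move in small discs, which $\varphi$ maps isomorphically onto disjoint discs of $E\setminus\{0\}$. Let $U$ be the product of the discs. The curves $C$, the surfaces $Z$ and the divisors $B$ form holomorphic families over $U$.

The singularities of $B$ keep the equation \eqref{local}, so the family of pairs $(Z,B)$ is topologically trivial. The character of $\pi_1(Z\setminus B)$ which defines $X$ therefore extends over $U$. The resolution in the proof of Theorem \ref{invariants} can be carried out simultaneously. We obtain a smooth family of surfaces over $U$ with central fibre $S$, and a holomorphic map from $U$ to the moduli space. It suffices to show that the fibres of this map are countable, since they are then zero-dimensional.

Each surface $S'$ in the family comes with a morphism $g\colon S'\to A$. Its branch curve is the union of $T$ and of the fibres over $\varphi(\Delta)$. Hence $g$ determines the point of $U$.

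A morphism from $S'$ to $A$ is determined up to translation by the induced map on $H_1(-,\ZZ)$, for which there are countably many possibilities. No non-trivial translation preserves $T$, because $T$ has a single singular point. So, for a fixed $S'$, there are only countably many morphisms to $A$ whose branch curve is the union of $T$ and some fibres. Thus each isomorphism class occurs at countably many points of $U$ at most.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
In case (a), Proposition \ref{typeA} gives an adapted covering of type $(4s,2t)$. In case (b), Proposition \ref{typeB} gives one of type $(4s,4t)$. By Theorem \ref{invariants} the corresponding surface $S$ has signature $2s$, and $\chi(\OO_S)$ equals $s+nt/2$ and $s+nt$ respectively. The other assertions follow from the same theorem and from Proposition \ref{moduli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
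The condition $\chi\geq\tau$ is the Bogomolov--Miyaoka--Yau inequality, so it is necessary. For the converse there are three cases.

\textbf{Case $\chi=\tau$.} The surface of Cartwright and Steger \cite{CS} has $p_g=q=1$ and $K^2=9$. Being irregular, it has connected \'etale coverings of every degree $k$. These are minimal of general type, with $\chi=k$ and $K^2=9k$; see also \cite{Sto}.

\textbf{Case $\tau=2$, $\chi\geq3$.} We apply Theorem \ref{general} with $s=1$. If $\chi$ is odd, use (a) with $n=4$ and $t=(\chi-1)/2$; then $m=\chi-3$. If $\chi$ is even, use (b) with $n=\chi-1$ and $t=1$; then $m=1$. In both cases $m\geq1$ when $\chi\geq4$.

\textbf{Case $\tau=4$, $\chi\geq5$.} We apply Theorem \ref{general} with $s=2$ and $n=\chi-2\geq3$. If $n$ is even, use (a) with $t=2$. If $n$ is odd, use (b) with $t=1$.
\end{proof}

Corollary \ref{smallest} is the case $\tau=2$, since $8\chi<8\chi+2<9\chi$ for $\chi\geq3$.

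\end{document}
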